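\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\hm}{\widehat m}
\newcommand{\eps}{\epsilon}
\newcommand{\uM}{\underline M}

\title{The stripping number of a sparse random hypergraph\\ at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of rounds of the parallel $k$-stripping process on a random $r$-uniform hypergraph with $n$ vertices and $cn$ edges, for every $c=\Theta(1)$. Inside the critical window the previous upper bound was $n^{3/4+\eps}$. We show that the order there is $n^{1/4}$ if the $k$-core is empty and $n^{1/4}\log n$ otherwise, and we identify the limit law. We also find the order of the stripping number at all stages of the sparse random hypergraph process simultaneously. Its maximum has order $n^{1/3}$.
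\end{abstract}

\section{Introduction}

A vertex of a hypergraph $H$ is \emph{light} if its degree is less than $k$, and \emph{heavy} otherwise. A \emph{round} of the \emph{parallel $k$-stripping process} deletes all light vertices and all edges containing one. When no light vertex is left, what remains is the \emph{$k$-core}, which may be empty. The number of rounds needed is the \emph{stripping number} $s(H)$. Throughout, $r,k\ge2$ are fixed and $(r,k)\ne(2,2)$.

Let $\HH_r(n,m)$ be a uniformly random $r$-uniform hypergraph with $n$ vertices and $m=cn$ edges, where $c=c(n)$ is bounded away from $0$ and $\infty$. A non-empty $k$-core appears at a threshold $c_*=c_{r,k}$ \cite{psw,mol,kim}. For constant $c\neq c_*$, Achlioptas and Molloy \cite{am} proved that $O(\log n)$ rounds suffice. Jiang, Mitzenmacher and Thaler \cite{jmt} showed that this is tight above the threshold. Below it they obtained $\log\log n/\log((r-1)(k-1))+O(1)$, with an additive constant growing like $(c_*-c)^{-1/2}$. The best bounds we know of for $c\to c_*$ are due to Gao and Molloy and to Gao.

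\begin{theorem}[\cite{gm,gao}]\label{thm:old}
Fix $\eps>0$, and write $\xi=|c-c_*|$ and $s=s(\HH_r(n,cn))$. The following hold asymptotically almost surely (a.a.s.).
\begin{enumerate}
\item[(a)] If $c\le c_*-n^{-1/2+\eps}$, then $s=\Omega(\xi^{-1/2})$ and $s=O(\xi^{-1/2}\log(1/\xi)+\log\log n)$.
\item[(b)] If $c\ge c_*+n^{-1/2+\eps}$, then $s=\Theta(\xi^{-1/2}\log n)$.
\item[(c)] If $\xi\le n^{-1/2+\eps}$, then $s=\Omega(n^{1/4-\eps/2})$ and $s=O(n^{3/4+\eps})$.
\end{enumerate}
\end{theorem}

The upper bounds in (a) and (c) form the main theorem of \cite{gao}. We close both gaps, remove the $\eps$ from the ranges, and find the leading constant in every regime. We then determine how slow stripping can become when edges are added one at a time. The depth of individual vertices, which is also studied in \cite{gm,gao}, is not considered here.

The stripping number is the parallel running time of peeling algorithms for erasure codes and hash-based sketches \cite{jmt}. It has also been studied in physics. Baxter et al.\ \cite{bax} analysed the evolution equations of an infinite random graph. They found time scales proportional to $\xi^{-1/2}$ on the two sides of the threshold, with ratio $2\pi$. A duration of order $n^{1/3}$ for critical cascades is predicted by scaling arguments and simulations; see \cite{lck}. Among rigorous results, Janson, {\L}uczak, Turova and Vallier \cite{jltv} counted the generations spent in a similar bottleneck in bootstrap percolation, and the scales $n^{1/3}$ and $n^{2/3}$ underlie the finite-size scaling theorem of Dembo and Montanari \cite{dm} for the $2$-core.

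Limits are taken as $n\to\infty$. We write $a\asymp b$ for $a=\Theta(b)$, and ``a.a.s.\ $X\sim Y$'' means that $X/Y\to1$ in probability.

\section{Main results}

Let $f_j(\mu)$ be the probability that a Poisson variable with mean $\mu$ is at least $j$. Put
\[
\kappa=(r-1)(k-1),\qquad h(\mu)=\frac{\mu}{rf_{k-1}(\mu)^{r-1}},\qquad
\rho(\mu)=\frac{\kappa\, e^{-\mu}\mu^{k-1}}{(k-1)!\,f_{k-1}(\mu)} .
\]
The threshold is $c_*=\min h$. Since $1/\rho$ is a power series with positive coefficients, $\rho'<0$, and $\rho$ falls from $\kappa\geq 2$ to $0$. Also $\mu h'/h=1-\rho$. So $h$ has a unique minimiser $\mu_*$, given by $\rho(\mu_*)=1$. For $c>c_*$ let $\mu(c)$ be the larger root of $h(\mu)=c$. Define
\[
b=-\mu_*\rho'(\mu_*)=\mu_*-k+\frac r{r-1},\quad A=\sqrt{\frac{c_*}{2b}},\quad
\sigma^2=(r-1)^2c_*^2\Big(\frac1{f_{k-1}(\mu_*)}-1\Big)-c_* .
\]

\begin{theorem}\label{thm:main}
Let $c=\Theta(1)$, $\xi=|c-c_*|$ and $s=s(\HH_r(n,cn))$.
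\begin{enumerate}
\item[(a)] If $(c-c_*)\sqrt n\to-\infty$, then a.a.s.
\[ s\sim \frac{2\pi A}{\sqrt\xi}+\frac{\log\log n}{\log\kappa}. \]
\item[(b)] If $(c-c_*)\sqrt n\to+\infty$, then a.a.s.
\[ s\sim\frac{\log(n\xi^{3/2})}{\log(1/\rho(\mu(c)))}. \]
When $\xi\to0$ this is asymptotic to $A\xi^{-1/2}\log(n\xi^{3/2})$.
\item[(c)] Suppose $(c-c_*)\sqrt n\to x\in\mathbb R$. Let $\chi$ be the indicator that the $k$-core is non-empty, and let $Z$ be normal with mean $x$ and variance $\sigma^2$. Then
\[
\Big(\chi,\ \frac{s}{n^{1/4}(\log n)^{\chi}}\Big)\ \xrightarrow{d}\
\begin{cases}(0,\ 2\pi A|Z|^{-1/2})&\text{if }Z<0,\\ (1,\ \tfrac14AZ^{-1/2})&\text{if }Z>0.\end{cases}
\]
\end{enumerate}
\end{theorem}

Now let $H_0\subset H_1\subset\cdots$ be the random hypergraph process, in which uniformly random new edges are added one at a time. Let $m^*$ be the first $m$ for which $H_m$ has a non-empty $k$-core. Set
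\[
\xi_m=\frac{|m-m^*|}{n}+n^{-2/3},\qquad
\Psi_m=\begin{cases}\xi_m^{-1/2}+\log\log n&\text{if }m<m^*,\\ \xi_m^{-1/2}\log(2n\xi_m^{3/2})&\text{if }m\ge m^*.\end{cases}
\]

\begin{theorem}\label{thm:process}
For all $C>1$ and $\eps>0$ there is $K$ such that, for large $n$, with probability at least $1-\eps$,
\[ \Psi_m/K\le s(H_m)\le K\Psi_m\qquad\text{for all } n/C\le m\le Cn. \]
\end{theorem}

In particular, for $C>c_*$, both $s(H_{m^*})$ and $\max_{m\le Cn}s(H_m)$ have order exactly $n^{1/3}$ in probability. Theorem~\ref{thm:main}(c) relies on the following limit law.

\begin{theorem}\label{thm:clt}
We have $\sigma^2>0$, and $(m^*-c_*n)/\sqrt n\xrightarrow{d}N(0,\sigma^2)$.
\end{theorem}

\noindent{\bf Remark.} Asymptotic normality of $m^*$ is due to Janson and Luczak \cite{jl} for $r=2$, and to Dembo and Montanari \cite{dm} for $k=2$ in a model with loops and repeated edges. We need it for all $r$ and $k$. For $(r,k)=(2,3)$ our formulas give $\sigma^2\approx0.763$, as in \cite{jl}. They also give $2\pi\sqrt2A\approx9.13$ and $\sqrt2A\approx1.45$, the amplitudes found numerically in \cite{bax} in terms of the mean degree $2c$.

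\section{The allocation-partition model}

Put $g(y)=\log(h(\mu_*e^y)/c_*)$. Then
\[
g(0)=g'(0)=0,\qquad g'(y)=1-\rho(\mu_*e^y)<1,\qquad g''>0,\qquad g''(0)=b .
\]
On bounded sets we therefore have $g(y)\asymp y^2$, and $g(y)-g(y')\asymp y^2-y'^2$ for $y>y'\ge0$.

Fix $C$; we are interested in $n/C\le m\le Cn$. Let $C_0>\max(C,2/c_*)$ be a constant, and put $a_0=\lfloor C_0n\rfloor$ and $\delta_0=\log(rC_0/\mu_*)$. Since $g(y)\le y$ for $y\geq0$ and $g(y)\to\infty$, we can take $C_0$ so large that
\begin{equation}\label{C0}
\delta_0^2>\log(c_*C_0),\qquad C<c_*e^{g(\delta_0/4)}<c_*e^{g(\delta_0/2)}<C_0 .
\end{equation}
Implied constants may depend on $r$, $k$ and $C$.

We use the model of \cite{cw,gm}. Allocate $ra_0$ points independently and uniformly to $n$ bins, and independently take a uniform partition of the points into $r$-sets. The bins are the vertices and the $r$-sets are the edges. The degree of a bin is its number of points, and a point is light or heavy according to its bin. List the edges in a uniformly random order $e_1,\dots,e_{a_0}$.

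From now on $H_m=\{e_1,\dots,e_m\}$, its $k$-core is $C_m$, and $m^*=\min\{m:C_m\ne\emptyset\}$. We identify a configuration with its edge set, and count only rounds that remove an edge. This changes $s$ by at most one. With probability bounded away from zero $H_{a_0}$ is simple, and conditional on this, $(H_m)_{m\le a_0}$ is the random hypergraph process. So an event of probability $\eps$ in this model has probability $O(\eps)$ in the process.

A \emph{state} is a pair $(m,G)$ with $C_m\subseteq G\subseteq H_m$. In a state we expose the list $e_{m+1},\dots,e_{a_0}$, all edges outside $G$ with their bins, the set of heavy bins of $G$, and the bins of its light points. The state is \emph{uniform} if, given everything exposed so far, the following are independent and uniform:
\begin{itemize}
\item the partition of the points of $G$;
\item the order of the edges of $H_m$;
\item the allocation of heavy points to heavy bins, subject to each bin receiving at least $k$.
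\end{itemize}
Probabilities concerning a uniform state are conditional on what is exposed. The state $(m,H_m)$ is uniform.

An \emph{exploration} is a sequence of the following moves, each chosen using exposed information only. The first move is a step of the algorithm SLOW-STRIP of \cite{gm}.
\begin{description}
\item[STRIP:] Choose a light point and remove its edge from $G$.
\item[DELETE:] Remove $e_m$ from $G$ if it is there, and decrease $m$ by one.
\end{description}
A round consists of STRIP moves applied to the points that were light at its start, until none of them is left.

A \emph{hit} removes a uniformly random remaining point. It is \emph{critical} if the bin of that point had exactly $k$ points. In a uniform state, STRIP removes the chosen point and makes $r-1$ hits. DELETE makes $r$ hits with probability $|G|/m$, and none otherwise.

Let $\GG_m$ be the $\sigma$-field of the information exposed in the state $(m,C_m)$.

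\begin{lemma}\label{lem:uniform}
Moves preserve uniformity. Moreover $\GG_m\subseteq\GG_{m-1}$, and $(m,C_m)$ is uniform given $\GG_m$, also when $m$ is a stopping time of this filtration. For $a,a'\ge m$, the edges removed in each round of stripping $C_a\cap H_{a'}$ are determined by $\GG_m$.
\end{lemma}
\begin{proof}
The first claim is the Markov property of \cite{cw,gm}. After a hit we reveal its bin and, if the hit is critical, the other points of that bin. The only constraint left on the remaining heavy points is that each heavy bin receives at least $k$. The remaining partition and order are plainly uniform.

If $C_m$ is replaced by another configuration of minimum degree at least $k$ on the same points and bins, the replacement is the core of the new $H_m$. This gives uniformity given $\GG_m$. Finally, stripping a configuration that contains $C_m$ never removes a bin of $C_m$, so it can be carried out without looking inside $C_m$. This gives the measurability claims, and the statement for stopping times follows.
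\end{proof}

\section{Stripping a single configuration}

\subsection{Proof outline}

We use two statistics of a state that are nearly martingales under both moves. They are versions of the first integrals used by Pittel, Spencer and Wormald \cite{psw}, and one of them is a forecast of $m^*$. Their stability forces the rounds to follow a one-dimensional recursion up to a small error. Sections~\ref{sec:sub} and~\ref{sec:super} count the rounds on each side of the forecast.

Close to $m^*$, the error is too large if we start from $H_m$ itself. Following an idea of \cite{gm,gao}, we first strip a slightly denser configuration and then delete the surplus edges. Fewer moves then remain before the bottleneck, so less error accumulates. Section~\ref{sec:proofs} repeats this on a geometric sequence of scales, until it is within $O(n^{1/3})$ edges of $m^*$.

\subsection{Coupling}

Write $G^{(i)}$ for $G$ after $i$ rounds. If $G\subseteq G'$ then $G^{(i)}\subseteq G'^{(i)}$. Hence $s(G)\le s(G')$ if the two also have the same core. In particular $s(H_m)$ is non-decreasing for $m<m^*$. For $m\le a$, after $s(H_a)$ rounds $H_m$ has been stripped to a subset of $C_a\cap H_m$. So
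\begin{equation}\label{sandwich}
s(C_a\cap H_m)\le s(H_m)\le s(H_a)+s(C_a\cap H_m).
\end{equation}
Similarly, if $G'$ is reached during round $i+1$ of stripping $G$, then
\begin{equation}\label{mid}
i+s(G')\le s(G)\le i+1+s(G').
\end{equation}

\subsection{Useful lemmas}

Let $X_t$ be a supermartingale with $X_0=0$ and increments in $[-K,K]$. By Hoeffding's lemma, $\exp(vX_t-v^2K^2t/2)$ is a supermartingale for $v>0$. Taking $v=2\lambda/K^2$ gives
\begin{equation}\label{hoeff}
\pr(X_t\ge x+\lambda t\text{ for some }t)\le e^{-2\lambda x/K^2}\qquad(x,\lambda>0).
\end{equation}

The next lemma is a form of Kolmogorov's estimate for branching processes.

\begin{lemma}\label{lem:gw}
Let $\varrho\le3/2$ be bounded away from zero. Strip a uniform state with $L$ light points, and abort if the next hit ever has probability greater than $\varrho/\kappa$ of being critical. The probability that $i$ rounds are completed and leave a light point is at most $1-(1-\pi_i)^L\le L\pi_i$, where $\pi_i=O(1/\sum_{j=0}^i\varrho^{-j})$.
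\end{lemma}
\begin{proof}
A round makes at most $r-1$ hits for each point that is light at its start. It leaves at most $k-1$ light points for each critical hit. So the numbers of light points are dominated by a Galton--Watson process with offspring $X=(k-1)\mathrm{Bin}(r-1,\varrho/\kappa)$. Let $\pi_i$ be the probability that one individual has descendants in generation $i$. Then
\[ \pi_{i+1}=\ex[1-(1-\pi_i)^X]\le\varrho\pi_i-\pr(X\ge2)\pi_i^2 . \]
As $\kappa\ge2$, we have $\pr(X\ge2)=\Omega(1)$. Hence $1/\pi_{i+1}\ge1/(\varrho\pi_i)+\Omega(1)$.
\end{proof}

To treat all $m$ at once we need a maximal inequality. Its proof uses bisection, in the manner of \cite[Section 10]{bil}.

\begin{lemma}\label{lem:max}
Let $(\mathcal F_j)$ be a filtration. For $0\le i\le j\le J$ let $X(i,j)$ be a bounded, non-negative, integer-valued, $\mathcal F_j$-measurable variable. Suppose that $X(i,j)\le X(i,i')+X(i',j)$ for $i\le i'\le j$, and that for some $0<\theta\le1$,
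\begin{equation}\label{tail}
\pr(X(i,j)>x\mid\mathcal F_i)\le K(j-i)\frac{e^{-\theta x}}{x+1}\qquad(x=0,1,\dots).
\end{equation}
Then $\pr(\max_jX(0,j)>x)=O((1+J\theta)^2e^{-\theta x/4})$, with a constant depending only on $K$.
\end{lemma}
\begin{proof}
Extend $X$ by replacing indices above $J$ by $J$. Put $\psi_1(x)=e^{\theta x/2}-1$ and $\psi_2(x)=\psi_1(x)-\theta x/2$. For non-negative arguments,
\[ \psi_2(x+x')=\psi_2(x)+\psi_2(x')+\psi_1(x)\psi_1(x'),\qquad \psi_1\le\psi_2+\sqrt{2\psi_2}. \]
Let $S(i,j)=\max_{j'\le j}X(i,i+j')$. Let $\Gamma_j$ be the supremum of $\ex[\psi_2(S(i,j))\mid\mathcal F_i]$ over $i$ and all histories. Summing \eqref{tail} gives $\Gamma_1=O(\sum_x\theta^2e^{-\theta x/2})=O(\theta)$. A probability is at most its $3/4$ power, so also
\[ \ex[\psi_1(X(i,i+j))\mid\mathcal F_i]=O\Big(\theta j^{3/4}\sum_xe^{-\theta x/4}(x+1)^{-3/4}\Big)=O((j\theta)^{3/4}). \]
Now $S(i,2j)\le\max\{S(i,j),\,X(i,i+j)+S(i+j,j)\}$ and $X(i,i+j)\le S(i,j)$. Therefore
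\[ \psi_2(S(i,2j))\le\psi_2(S(i,j))+\psi_2(S(i+j,j))+\psi_1(X(i,i+j))\,\psi_1(S(i+j,j)). \]
Taking expectations gives $\Gamma_{2j}\le2\Gamma_j+O((j\theta)^{3/4})(\Gamma_j+\sqrt{\Gamma_j})$. For $j\theta\le1$, the numbers $R_j=1+\Gamma_j/(j\theta)$ thus satisfy $R_{2j}\le(1+O((j\theta)^{1/4}))R_j$.

Let $j$ be the largest power of two not exceeding $1/\theta$. Then $R_j=O(1)$, so $\pr(S(i,j)>x/2)=O(e^{-\theta x/4})$. We may assume $x\ge1/\theta$, and then \eqref{tail} gives $\pr(X(0,i)>x/2)=O(J\theta e^{-\theta x/2})$. Sum these two bounds over the $O(1+J\theta)$ multiples $i$ of $j$ in $[0,J]$.
\end{proof}

\subsection{Evolution of the parameters}

Suppose $G$ has $M$ edges, $N$ heavy bins, $D$ heavy points and $L=rM-D$ light points. When $D>kN>0$, define $\mu$ and $\nu$ by
\[ N=\nu f_k(\mu),\qquad D=\nu\mu f_{k-1}(\mu). \]
This is a smooth change of coordinates, because the mean of a truncated Poisson variable has positive derivative in $\mu$. For a state $(m,G)$ put
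\[ y=\log\frac{\mu}{\mu_*},\qquad q=\frac D{rM},\qquad w=-(r-1)\log q\ge0,\qquad \hm=me^{w-g(y)} . \]
Substituting the definitions gives
\begin{equation}\label{ident}
w=g(y)-\log(m/\hm),\qquad \hm=rc_*m\,(rM/\nu)^{r-1}\mu^{-r}.
\end{equation}
Let $Y>\delta_0^2+1$ be a constant, to be fixed in Lemma~\ref{lem:end}. Call a state \emph{regular} if $m\ge n/C_0$, $n/2\le\nu\le2n$ and $-Y-1\le y\le\delta_0+1$. In a regular state $M,N,D\asymp n$ and $L\asymp nw$, and removing a point changes $\nu$ and $ny$ by $O(1)$.

\begin{lemma}\label{lem:step}
In a regular uniform state, a hit is critical with probability $q\rho(\mu)/\kappa+O(1/n)$. Each move changes $\nu$ and $\hm$ by $O(1)$, and by $O(1/n)$ in expectation. The expected change of $L$ under STRIP is $-g'(y)+O(w+1/n)$.
\end{lemma}
\begin{proof}
Let $X$ be Poisson with mean $\mu$. The heavy degrees are $N$ independent copies of $(X\mid X\ge k)$, conditioned on their sum $S_N$ being equal to its mean $D$. The Edgeworth form of the local limit theorem \cite[Chapter VII]{pet} gives
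\[ \pr(S_N=j)=(1+O(1/N))(2\pi\operatorname{Var}S_N)^{-1/2}\qquad\text{for }j=\ex S_N+O(1), \]
uniformly for $\mu$ in compact subsets of $(0,\infty)$. Applying this to $S_N$ and $S_{N-1}$, a given heavy bin has degree $k$ with probability $\pr(X=k)/f_k(\mu)+O(1/n)$. So, up to $O(1/n)$, a hit is critical, or heavy but not critical, with respective probabilities
\begin{equation}\label{hit}
\frac{\nu\mu}{rM}\pr(X=k-1)=\frac{q\rho(\mu)}\kappa,\qquad \frac{\nu\mu}{rM}\pr(X\ge k).
\end{equation}
These outcomes decrease $(N,D)$ by $(1,k)$ and $(0,1)$. The expected change of $(N,D)$ is therefore $-\frac{\mu}{rM}\partial_\mu(N,D)+O(1/n)$. By Taylor's theorem, a hit changes $\log\mu$ by $-1/(rM)+O(n^{-2})$ and $\log\nu$ by $O(n^{-2})$ in expectation.

By \eqref{ident}, the expected changes of $\log\hm$ under STRIP and DELETE are, up to $O(n^{-2})$,
\[ -\frac{r-1}M+\frac{r-1}M=0\qquad\text{and}\qquad-\frac1m+\frac Mm\Big(-\frac{r-1}M+\frac rM\Big)=0 . \]
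The expected change of $L$ under STRIP is $-1+q\rho(\mu)-(r-1)(1-q)+O(1/n)$.
\end{proof}

For $n^{-1/3}\le\delta\le\delta_0$, a \emph{base of scale $\delta$} is a uniform state $(a,G)$ with
\[ a\ge n/C_0,\qquad \delta/2\le y\le2\delta,\qquad|\nu-n|+|\hm-c_*n|\le n^{0.7}. \]
We mark its parameters with the subscript $\circ$, and write $u=\delta n^{1/3}$. By \eqref{ident}, $y_\circ\le\delta_0+o(1)$, so a base is regular. For $(a_0,H_{a_0})$, concentration of $N$ and $D$ gives a.a.s.\ $\nu=n+O(n^{2/3})$, $\hm=c_*n+O(n^{2/3})$ and $y=\delta_0+o(1)$. So this state is a.a.s.\ a base of scale $\delta_0$.

The \emph{clock} of an exploration from a base is the decreasing quantity
\[ z=y_\circ+\frac{r-1}r\log\frac M{M_\circ}+\frac1r\log\frac ma . \]
By \eqref{ident}, it is the value $y$ would have if $\nu$ and $\hm$ never changed. The exploration \emph{exits} when $z$ first drops below $-Y$. We only consider explorations that keep $m\ge n/C_0$.

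\begin{lemma}\label{lem:track}
For any exploration from a base of scale $\delta$, with probability $1-O(u^{-2})$ every state up to and including the exit is regular and satisfies
\begin{gather}
|\nu-\nu_\circ|+|\hm-\hm_\circ|+n|y-z|=O(n^{2/3}(\delta+|z|)),\label{track1}\\
w=g(z)-\log(m/\hm_\circ)+O(n^{-1/3}(\delta+|z|)).\label{track2}
\end{gather}
\end{lemma}
\begin{proof}
Stop at the first irregular state. Apply \eqref{hoeff}, with $x=n^{2/3}\delta$ and $\lambda=n^{-1/3}$, to the martingale parts of $\pm\nu$ and $\pm\hm$. With probability $1-O(e^{-\Omega(u)})$, both $\nu$ and $\hm$ change by $O(n^{2/3}\delta+n^{-1/3}t)$ in the first $t$ moves, for all $t$. Also
\[ t\le(a-m)+(M_\circ-M)=O(n(y_\circ-z))=O(n(\delta+|z|)). \]
Now \eqref{ident} gives both estimates. In particular $\nu\sim n$ and $y=z+o(1)$, so no irregular state occurs up to the exit.
\end{proof}

A \emph{target} for a base $(a,G)$ is an integer $m$ with $n/C_0\le m\le a$ and
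\[ \beta:=\log(m/\hm_\circ)\ge-\delta^2 . \]
Since $w_\circ\ge0$, we have $\beta\le\log(a/\hm_\circ)\le g(y_\circ)=O(\delta^2)$. By \eqref{C0}, every $m\in[n/C_0,a_0]$ is a target for $(a_0,H_{a_0})$.

The \emph{run} to $m$ makes $a-m$ DELETE moves and then strips $G\cap H_m$ round by round, ending at $C_m$. Let $z_i$ be its clock after $i$ rounds, and put $z_{-1}=y_\circ$. Define
\[ \Phi(z)=z-g(z)+\beta . \]
This is the usual branching-process recursion for peeling \cite{mol,jmt} in logarithmic coordinates. Note that $\Phi'=1-g'=\Omega(1)$ on bounded sets.

\begin{lemma}\label{lem:run}
With probability $1-O(u^{-2})$, the run to a given target satisfies the conclusions of Lemma~\ref{lem:track} and
\begin{equation}\label{rec}
z_{i+1}=\Phi(z_i)+O(n^{-1/3}(\delta+|z_i|))\qquad\text{whenever }i\ge0\text{ and }z_i\ge-Y,
\end{equation}
and the lower bound in \eqref{rec} also holds for $i=-1$.
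\end{lemma}
\begin{proof}
After the DELETE moves, $M$ is hypergeometric with mean $M_\circ m/a$. It is within $n^{1/6}\sqrt{a-m}=O(n^{2/3}\delta)$ of its mean, except with probability $e^{-\Omega(n^{1/3})}$. Then $z_0=y_\circ+\log(m/a)+O(n^{-1/3}\delta)$, and $\log(m/a)\ge\beta-g(y_\circ)$. This is the claim for $i=-1$. It implies $z_0>-Y$.

At the start of a round, the $L$ light points occupy a uniformly random set of the $rM$ positions in the edges. The number $M'$ of edges that avoid them has mean $Mq^r+O(1)$, and moving one light point changes $M'$ by at most one. By Azuma's inequality, $M'=Mq^r+O(1+n^{1/6}\sqrt L)$, except with probability $e^{-\Omega(n^{1/3})}$. By \eqref{track2}, $L=O(n(\delta+|z_i|)^2)$. Hence
\[ z_{i+1}-z_i=\tfrac{r-1}r\log(M'/M)=-w+O(n^{-1/3}(\delta+|z_i|)). \]
Apply \eqref{track2} again, and take a union bound over the $O(n)$ rounds.
\end{proof}

We call a run \emph{typical} if it has the properties in Lemma~\ref{lem:run}.

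\subsection{The last rounds}

The next lemma extends the doubly exponential decay found in \cite{jmt} to a state that has passed the bottleneck.

\begin{lemma}\label{lem:end}
Let $Y$ be large enough. Let $(m,G)$ be a regular uniform state with $\hm\ge c_*n/2$ and $y\le1-Y$. With probability $1-O(\log^{-2}n)$, the core of $G$ is empty and $s(G)=\log\log n/\log\kappa+O(1)$.
\end{lemma}
\begin{proof}
By \eqref{ident}, $w\ge g(1-Y)-\log(2C_0/c_*)$. So we can fix $Y$ such that $\mu\le1$ and $6q\le2^{-k-1}$.

A \emph{star} is a set of $k$ points in one bin. A bin whose degree is Poisson with mean $\mu$, conditioned to be at least $k$, contains $\mu^k/(k!f_k(\mu))\le e$ stars on average. The conditioning on the sum of the heavy degrees has probability $\Omega(n^{-1/2})$. By Chebyshev's inequality and a union bound, with probability $1-O(n^{-1/2})$ there are at most $6N$ stars and all degrees are at most $\log n$. Condition on such an allocation.

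Use the subscript $i$ for $G^{(i)}$, and let $Q_i$ count its stars. Put
\[ x_i=\frac{kQ_i}{rM_i}\ge q_i,\qquad v_i=\frac{rM_{i+1}}{D_i},\qquad \ell=\log^{k+3}n . \]
Then $x_0\le2^{-k-1}$. Given the first $i$ rounds, $M_{i+1}$ is a sum of negatively correlated indicators, with mean at most $M_iq_i^r$. Given also $M_{i+1}$, the surviving points form a uniformly random subset of the heavy points, of density $v_i$. Stars in different bins survive with negative correlation. So $Q_{i+1}$ has mean at most $Q_iv_i^k$, and variance at most $\log^kn$ times its mean. By the inequalities of Chebyshev and Markov, each of the following fails with probability $O(\log^{-3}n)$ in a given round:
\begin{align}
M_{i+1}&\le2\max(M_iq_i^r,\ell),& Q_{i+1}&\le2\max(Q_iv_i^k,\ell),\label{cheb}\\
v_i&\le\ell q_i^{r-1},& Q_{i+1}&\le\ell Q_iv_i^k.\label{markov}
\end{align}
We may assume that they hold in the first $O(\log\log n)$ rounds.

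While $M_{i+1},Q_{i+1}>2\ell$, \eqref{cheb} gives $v_i\le2q_i^{r-1}$ and
\[ x_{i+1}\le2x_iv_i^{k-1}/q_i\le2^kx_i^\kappa . \]
Thus $x_i\le2^{-\kappa^i}$ during this phase. As $x_i=\Omega(1/n)$ when $Q_i>0$, the phase ends within $\log\log n/\log\kappa+O(1)$ rounds. One round later $M_i=O(\ell)$.

Next, $M_{i+1}/M_i=v_iq_i$, so \eqref{markov} gives $v_i^r\le\ell(M_{i+1}/M_i)^{r-1}$. Multiplying over the rounds,
\[ Q_i\le n^{o(1)}Q_0(M_i/M_0)^{k(r-1)/r}. \]
Since $k(r-1)/r>1$, we get $Q_i=0$ once $M_i=O(\ell)$. The next round removes everything.

For the lower bound, put $x_i'=kN_i/(rM_i)\le q_i$ and follow one star in each heavy bin. By Chebyshev's inequality,
\[ M_{i+1}\ge M_iq_i^r/2\qquad\text{and}\qquad N_{i+1}\ge N_iv_i^k/2 \]
with probability $1-O(n^{-1/2})$, provided the right-hand sides exceed $\sqrt n$. These bounds give $x'_{i+1}\ge2^{-k}(x_i')^\kappa$. As $x_0'=\Omega(1)$, induction shows that $\log(1/x_i')$, $\log(n/M_i)$ and $\log(n/N_i)$ are $O(\kappa^i)$. So the proviso holds for $\log\log n/\log\kappa-O(1)$ rounds.
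\end{proof}

\subsection{Subcritical runs}\label{sec:sub}

In this subsection and the next, $m$ is a target for a base $(a,G)$ of scale $\delta$, and $K_1$ is a large constant.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item[(a)] If $\beta\le-K_1n^{-1/3}\delta$, then with probability $1-O(u^{-2}+\log^{-2}n)$ we have $C_m=\emptyset$ and $s(G\cap H_m)\asymp|\beta|^{-1/2}+\log\log n$.
\item[(b)] Suppose also that $n^{-1/3}\delta=o(|\beta|)$, and that $|\beta|=o(\delta^2)$ or $\delta=\delta_0$. Then a.a.s.
\[ s(G\cap H_m)\sim\pi\sqrt{\frac2{b|\beta|}}+\frac{\log\log n}{\log\kappa}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R=|\beta|n^{1/3}/\delta\ge K_1$. Then $n^{-1/3}\le(|\beta|/R)^{1/2}$, so the error in \eqref{rec} is $O(R^{-1/2}(z_i^2+|\beta|))$. In a typical run, therefore,
\begin{equation}\label{drop}
z_i-z_{i+1}=(1+O(R^{-1/2}))(g(z_i)+|\beta|)\asymp z_i^2+|\beta|
\end{equation}
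until the exit. Let $I$ be the round in which the exit occurs. By \eqref{mid} and Lemma~\ref{lem:end}, with the stated probability $C_m=\emptyset$ and
\[ s(G\cap H_m)=I+\log\log n/\log\kappa+O(1). \]

By \eqref{drop}, there are $O(|\beta|^{-1/2})$ rounds with $|z_i|\le|\beta|^{1/2}$, and $O(1/x)$ rounds before the exit with $x\le|z_i|\le2x$. Hence $I=O(|\beta|^{-1/2})$. This proves both parts when $|\beta|=\Omega(1)$, so assume that $|\beta|$ is small. If $i\ge-1$ and $z_i\ge0$, then \eqref{rec} gives
\begin{equation}\label{nojump}
z_{i+1}\ge\Omega(z_i)-O(|\beta|).
\end{equation}
So the first negative $z_i$ is at least $-O(|\beta|)$. It takes $\Omega(|\beta|^{-1/2})$ further rounds to reach $-|\beta|^{1/2}$. This proves (a).

For (b) we may assume $|\beta|=o(\delta^2)$ and $R\to\infty$. Fix a large $K$. There are $O(|\beta|^{-1/2}/K)$ rounds before the exit with $|z_i|>K|\beta|^{1/2}$. By \eqref{nojump}, the first $z_i$ below $K|\beta|^{1/2}$ is $\Omega(K|\beta|^{1/2})$. While $|z_i|\le K|\beta|^{1/2}$, each round lowers $z_i$ by $(1+o(1))(bz_i^2/2+|\beta|)$. So it lowers $\arctan(z_i\sqrt{b/(2|\beta|)})$ by $(1+o(1))\sqrt{b|\beta|/2}$. The arctangent falls by $\pi-O(1/K)$ in total. Letting $K\to\infty$ gives $I\sim\pi\sqrt{2/(b|\beta|)}$.
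\end{proof}

\subsection{Supercritical runs}\label{sec:super}

\begin{lemma}\label{lem:super}
Suppose $\beta\ge K_1n^{-1/3}\delta$, and define $\eps>0$ by $g(\eps)=\beta$.
\begin{enumerate}
\item[(a)] A typical run does not exit. It ends at a non-empty core, where both $y$ and $z$ equal $\eps+O(n^{-1/3}\delta/\eps)$.
\item[(b)] If also $n^{-1/3}\delta=o(\beta)$ and $n^{-0.3}\le\eps\le2y_\circ/3$, then a.a.s.
\[ s(G\cap H_m)\sim\frac{\log(n\eps^3)}{|\log(1-g'(\eps))|}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The clock starts at $y_\circ>0$ and moves in steps of size $O(1/n)$. Since $w\ge0$, \eqref{track2} gives $g(z)\ge\beta-O(n^{-1/3}\delta)\ge\beta/2$ as long as $|z|\le y_\circ$. So $z$ stays positive. At the end $w=0$, so $g(z)=g(\eps)+O(n^{-1/3}\delta)$. This gives the claim for $z$, and \eqref{track1} gives it for $y$.

(b) Put $\theta=g'(\eps)\asymp\eps$, and fix a small $\gamma>0$. Let $i_0$ be the first $i\ge0$ with $z_i\le(1+\gamma^2)\eps$. Consider a typical run. The error in \eqref{rec} is $o(\eps^2)$, so each earlier round lowers the clock by $\Omega_\gamma(z_i^2)$. Hence $i_0=O_\gamma(1/\eps)$, which is negligible. Since $\Phi(\eps)=\eps$ and $\Phi'=\Omega(1)$, we have $z_{i_0}-\eps=\Omega_\gamma(\eps)$. So the number of light points after round $i_0$ is $L_0=\Theta_\gamma(n\eps^2)$.

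From then on $y=\eps+O(\gamma^2\eps)$ and $w=O(\gamma^2\eps^2)$. By Lemma~\ref{lem:step}, if $\gamma$ is small enough:
\begin{enumerate}
\item[(i)] each hit is critical with probability at most $\varrho/\kappa$, where $\varrho=1-(1-\gamma)\theta$;
\item[(ii)] each move decreases $L$ by at most $(1+\gamma)\theta$ in expectation.
\end{enumerate}
Below we stop the run if (i) or (ii) fails. This does not affect a typical run.

For $i\ge1/\theta$, Lemma~\ref{lem:gw} bounds the probability of more than $i$ further rounds by $O(L_0\theta\varrho^i)$. This is $o(1)$ for $i=\lceil(1+\gamma)\log(n\eps^3)/|\log\varrho|\rceil$.

For the lower bound, let $L(t)$ be the number of light points after $t$ further moves. Put $\theta'=(1+2\gamma)\theta<1$ and $x=\theta^{-1}\log^2n$. Apply \eqref{hoeff}, with $\lambda=\gamma\theta$, to the supermartingale $-L(t)-(1+\gamma)\theta t$ started from each of the $O(n)$ moves. A.a.s.\ $L(t)-L(t')\le\theta'(t'-t)+x$ for all $t\le t'$. If the run ends at move $\tau$, this gives
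\[ L(t)\le V(t):=\theta'(\tau-t)+x . \]
A round starting at move $t$ has at most $L(t)$ moves, so it multiplies $V$ by at least $1-\theta'$. Since $V$ falls from at least $L_0$ to $x$, there are at least $\log(L_0/x)/|\log(1-\theta')|$ rounds. Finally $\log(L_0/x)\sim\log(n\eps^3)$, because $n\eps^3\ge n^{0.1}$. Let $\gamma\to0$.
\end{proof}

\begin{corollary}\label{cor:forecast}
If the base is $(a_0,H_{a_0})$ or has the form $(a,C_a)$, then $m^*=\hm_\circ+O(n^{2/3}\delta)$ with probability $1-O(u^{-2}+\log^{-2}n)$.
\end{corollary}
\begin{proof}
In both cases $\log(a/\hm_\circ)\asymp\delta^2$. Fix a large $K$. We may assume that $u$ is large, and then $\lfloor\hm_\circ\pm Kn^{2/3}\delta\rfloor$ are targets. Apply Lemmas~\ref{lem:sub}(a) and~\ref{lem:super}(a) to them.
\end{proof}

\section{The hitting time: proof of Theorem~\ref{thm:clt}}\label{sec:clt}

\subsection{The allocation-partition model}

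Take $m=\lceil c_*n+n^{0.6}\rceil$ and strip from the state $(m,H_m)$. By concentration of the initial values, Lemma~\ref{lem:step} and \eqref{hoeff}, a.a.s.\ $\nu-n$ and $\hm-c_*n$ are $O(\sqrt n\log n)$ while the state is regular. Then $\log(m/\hm)\asymp n^{-0.4}$. Since $w\ge0$, \eqref{ident} shows that $y$ stays positive, that the state stays regular, and that $y\asymp n^{-0.2}$ at the core. By Corollary~\ref{cor:forecast}, the final value of $\hm$ is a.a.s.\ $m^*+O(n^{7/15})$. It therefore suffices to find the limit law of the final value of $\sqrt n\log(\hm/(c_*n))$.

Regard $F=r\log\mu+(r-1)\log\nu$ as a function of $(N,D)$. By \eqref{ident}, $\log\hm+F$ depends only on $m$ and $M$. The gradient of $F$ is $(\alpha_1,\alpha_2)/\nu$, where $\alpha_1$ and $\alpha_2$ depend only on $\mu$. Let $X$ be Poisson with mean $\mu$, and put
\[ \varphi(d)=(\alpha_1+\alpha_2d)\mathbf 1_{d\ge k},\qquad\nabla\varphi(d)=\varphi(d+1)-\varphi(d),\qquad W(\mu)=\ex\varphi(X)^2 . \]
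Differentiating $F$ with respect to $\log\nu$ and $\log\mu$ gives
\begin{equation}\label{phi}
\ex\varphi(X)=r-1,\qquad\operatorname{Cov}(\varphi(X),X)=\mu\,\ex\nabla\varphi(X)=r .
\end{equation}
These are the first-order conditions for the maximum in
\[ W(\mu)=\max_{t_1,t_2}\big\{2t_1(r-1)+2t_2(r+(r-1)\mu)-\ex[(t_1+t_2X)^2\mathbf 1_{X\ge k}]\big\}, \]
which is thus attained at $(\alpha_1,\alpha_2)$. Differentiating at the maximiser, and using $\varphi\nabla\varphi=\alpha_2\varphi$, we get
\begin{equation}\label{Wprime}
W'(\mu)=2\alpha_2(r-1)-\ex\nabla(\varphi^2)(X)=-\ex(\nabla\varphi(X))^2 .
\end{equation}
Write $\lambda=rc_*$ and $f=f_{k-1}(\mu_*)$. Up to a constant, $F=\log h(\mu)+(r-1)\log D$, and $h'(\mu_*)=0$. So at $\mu_*$ we have $\alpha_1=0$ and $\alpha_2=(r-1)/(\mu_*f)$. By \eqref{phi},
\begin{equation}\label{Wstar}
W(\mu_*)=\alpha_2(r+(r-1)\mu_*)=\frac{r(r-1)}{\mu_*f}+\frac{(r-1)^2}f .
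\end{equation}

Initially $\mu=\lambda+o(1)$. To first order, the fluctuation of $nF$ is that of $\sum_v\varphi(d_v)$, where the $d_v$ are the degrees in $H_m$. As $\sum_vd_v$ is fixed, this sum is an affine function of the numbers of bins of degrees $0,\dots,k-1$. By the central limit theorem for occupancy numbers \cite{ksc}, it is asymptotically normal, with variance asymptotic to $n(\operatorname{Var}\varphi(X)-\operatorname{Cov}(\varphi(X),X)^2/\lambda)$. So the initial value of $\sqrt n\log(\hm/(c_*n))$ tends to a centred normal variable with variance
\[ V_1=W(\lambda)-(r-1)^2-r^2/\lambda . \]

During the stripping, \eqref{ident} gives $rM\sim nB(\mu)$, where $B(\mu)=(\mu^r/\lambda)^{1/(r-1)}$. Note that $B(\lambda)=\lambda$ and $B(\mu_*)=\mu_*f$. The number of hits made while $\mu$ crosses a fixed interval is thus asymptotic to $n\int B\,d\mu/\mu$ over that interval. By \eqref{hit} and \eqref{phi}, the change of $nF$ in one hit has variance $(\mu/B)\ex(\nabla\varphi(X))^2-r^2/B^2+o(1)$. So the sum of the conditional variances of the increments of $\sqrt n\log\hm$ tends in probability to
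\[ V_2=\int_{\mu_*}^\lambda\Big(\ex(\nabla\varphi(X))^2-\frac{r^2}{\mu B}\Big)d\mu
=W(\mu_*)-W(\lambda)-r(r-1)\Big(\frac1{\mu_*f}-\frac1\lambda\Big), \]
by \eqref{Wprime}. The integrand is a positive multiple of a variance that is non-zero at $\mu_*$, so $V_2>0$.

The increments of $\sqrt n\log\hm$, and its total drift, are $O(n^{-1/2})$. The martingale central limit theorem applies conditionally on the initial state. So the final value tends to $N(0,V_1+V_2)$. By \eqref{Wstar},
\[ V_1+V_2=(r-1)^2(1/f-1)-1/c_*=\sigma^2/c_*^2 . \]
This proves the theorem in the allocation-partition model.

\subsection{Simple hypergraphs}

Conditioning on simplicity could change a limit law, so one more argument is needed. Let $P(m)$ and $P'(m)$ be the probabilities that $H_m$ and $\HH_r(n,m)$ have non-empty cores. With $\omega=\lfloor\log n\rfloor$ and $m=c_*n+O(\sqrt n)$, it suffices to show that
\begin{equation}\label{transfer}
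P'(m-\omega)-o(1)\le P(m)\le P'(m+\omega)+o(1).
\end{equation}
Call an edge of $H_m$ \emph{defective} if it meets a bin twice or has the same bins as an earlier edge. The number $j$ of defective edges is bounded in probability. Given $j$, the other edges form $\HH_r(n,m-j)$. This gives the first inequality.

For the second, note that the probability that some $v$ bins span at least $kv/r$ edges is at most $(K(v/n)^{k(r-1)/r-1})^v$ when $v/n$ is small. So a.a.s.\ the core of $H_m$ is empty or has $\Omega(n)$ vertices. Also, a.a.s.\ the defective edges are vertex-disjoint, and each either has $r-1$ distinct bins or repeats a non-defective edge. Condition on this last event and on the numbers of the two kinds.

Fix $T$. Remove the defective edges, and attach $T$ new edges to each of their vertices. Choose the other vertices of the new edges uniformly, subject to being distinct and outside the defective edges. The result $H'$ is a.a.s.\ simple. The new edges and the originals of the repeated edges form a copy of a fixed hyperforest $\mathcal T$. Given simplicity, the pair consisting of $H'$ and this copy is uniform among all such pairs with $m'=|H'|=m+O(T)$ edges. So the law of $H'$ is that of $\HH_r(n,m')$ weighted by the number of copies of $\mathcal T$. By Chebyshev's inequality this number is a.a.s.\ asymptotic to its mean. The two laws are therefore at total variation distance $o(1)$.

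Suppose the core of $H_m$ has a vertex set $S$ of size $\Omega(n)$. With probability tending to one as $T\to\infty$, every vertex of $S$ that lay in a defective edge receives $k$ new edges inside $S$. Then $H'$ has a non-empty core. Letting $n\to\infty$ and then $T\to\infty$ gives \eqref{transfer}.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:process}}\label{sec:proofs}

\subsection{A sequence of bases}

Let $0<\eta<1/2$ be a small constant, and let $U$ be a constant that is large in terms of $\eta$. For $l\ge1$ put
\[ \delta_l=\tfrac12\delta_0(1-\eta)^{l-1},\qquad u_l=\delta_ln^{1/3}. \]
Let $l^*=O(\log n)$ be the last $l$ with $u_l\ge U$. Start from $G_0=H_{a_0}$. Writing $\hm_l$ for the value of $\hm$ in the state $(a_l,G_l)$, define
\[ a_{l+1}=\lceil\hm_le^{g(\delta_{l+1})}\rceil,\qquad G_{l+1}=C_{a_{l+1}} . \]
Call an event \emph{likely} if it has probability $1-O(1/U)-o(1)$. Implied constants do not depend on $U$ unless we say so.

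\begin{lemma}\label{lem:bases}
It is likely that, for all $1\le l\le l^*$, we have $a_l\le a_{l-1}$, the state $(a_l,G_l)$ is a base of scale $\delta_l$ with $y=\delta_l+O(n^{-1/3})$, and
\begin{equation}\label{al}
\hm_l=m^*+O(n^{1/3}u_l),\qquad a_l-m^*\asymp n\delta_l^2=n^{1/3}u_l^2 .
\end{equation}
Moreover, for $1\le l<l^*$, we have $|G_l|-|G_{l+1}|\le K_2\eta n\delta_l$, where $K_2$ does not depend on $\eta$.
\end{lemma}
\begin{proof}
Proceed by induction, stopping the construction at the first state whose parameters violate the bounds below. Then the $a_l$ are stopping times, and $(a_l,G_l)$ is uniform by Lemma~\ref{lem:uniform}.

By \eqref{C0}, $a_1$ is a target for $(a_0,G_0)$. For $l\ge1$ we have $a_l=\hm_le^{g(y)}$ with $y>\delta_{l+1}$, so $a_{l+1}$ is a target for $(a_l,G_l)$. Suppose the run to $a_{l+1}$ is typical. By Lemma~\ref{lem:super}(a), it ends with $y$ and $z$ equal to $\delta_{l+1}+O(n^{-1/3})$. By \eqref{track1}, it changes $\nu$ and $\hm$ by $O(n^{2/3}\delta_l)$. These changes sum to $O(n^{2/3})$, so the new state is again a base. For $l\ge1$ the clock falls by $O(\eta\delta_l)$, which bounds $|G_l|-|G_{l+1}|$.

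Corollary~\ref{cor:forecast} gives the first part of \eqref{al}. The second follows because $a_l-\hm_l\asymp n\delta_l^2$. The failure probabilities $O(u_l^{-2}+\log^{-2}n)$ sum to $O(U^{-2})+o(1)$.
\end{proof}

Below, estimates involving the base $(a_l,G_l)$, $l\ge1$, are made conditionally on $\GG_{a_l}$, on the event that the construction has reached it.

\subsection{Upper bound above the hitting time}\label{sec:upper}

Fix $l\ge1$ and a number $\uM>0$ determined by $\GG_{a_l}$. For $a_l\ge a\ge a'$, consider the stripping of $C_a\cap H_{a'}$. Say that a round is \emph{counted} if it removes an edge and leaves at least $\uM$ edges. Let $d(a,a')$ be the number of counted rounds. It is $\GG_{a'}$-measurable, and it equals $s(C_a\cap H_{a'})$ when $|C_{a'}|\ge\uM$. We claim that
\[ d(a,a'')\le d(a,a')+d(a',a'')\qquad(a\ge a'\ge a''). \]
Indeed, if $|C_{a'}|\ge\uM$, then $d(a,a')$ rounds reduce $C_a\cap H_{a''}$ to a subset of $C_{a'}\cap H_{a''}$ with the same core. Otherwise $d(a,a')+1$ rounds reduce $C_a\cap H_{a'}$, and hence $C_a\cap H_{a''}$, to fewer than $\uM$ edges. So Lemma~\ref{lem:max} applies to $X(i,j)=d(a_l-i,a_l-j)$ once \eqref{tail} is checked.

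Let $l<l^*$. Take $\uM=|G_l|-K_2\eta n\delta_l$ and $J=a_l-a_{l+1}=O(n\delta_l^2)$. Removing a point changes $\nu$ and $ny$ by $O(1)$. So we can fix $\eta$ so small that, throughout every counted round, the state is regular and $y\ge\delta_l/2$. Then Lemma~\ref{lem:gw} applies with $\varrho=e^{-2\theta}$, for some $\theta\le1$ with $\theta\asymp\delta_l$. The configuration $C_a\cap H_{a'}$ has at most $rk(a-a')$ light points, and $\sum_{j=0}^x\varrho^{-j}\ge(x+1)e^{\theta x}$. This gives \eqref{tail}.

As $J\theta=O(u_l^3)$, Lemma~\ref{lem:max} shows that, with probability $1-O(1/u_l)$,
\[ \max_{a_{l+1}\le m\le a_l}d(a_l,m)=O(\delta_l^{-1}\log u_l). \]
On the event in Lemma~\ref{lem:bases}, $d(a_l,m)=s(G_l\cap H_m)$ for these $m$. Also a.a.s.\ $s(H_{a_1})=O(\log n)$, by Lemma~\ref{lem:super}(b). Applying \eqref{sandwich} repeatedly, it is likely that
\begin{equation}\label{upper}
s(H_m)=O\Big(\log n+\sum_{j=1}^l\delta_j^{-1}\log u_j\Big)=O(\delta_l^{-1}\log u_l)
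\end{equation}
for all $1\le l<l^*$ and $a_{l+1}\le m\le a_l$. By \eqref{al}, $\delta_l^{-1}\log u_l\asymp\Psi_m$ for these $m$.

\subsection{Upper bound near the hitting time}\label{sec:near}

Here the constants in bounds on numbers of edges and rounds may depend on $U$. Put $l=l^*$, $\delta=\delta_l\asymp n^{-1/3}$ and $T=\lceil n^{1/3}\rceil$.

Explore from $(a_l,G_l)$, stripping round by round and using DELETE only when no light point is left. This visits $C_{a_l},\dots,C_{m^*}$ in turn, and then strips $C_{m^*}\cap H_{m^*-1}$ completely. Throughout, $\log(m/\hm_l)\le O(\delta^2)$. By Lemma~\ref{lem:track} it is likely that, for a large constant $K$,
\begin{equation}\label{escape}
w=\Omega(z^2)\qquad\text{whenever }-Y\le z\le-K\delta .
\end{equation}
No core is met in this range, since $w=0$ at a core. By Lemma~\ref{lem:end}, a.a.s.\ no non-empty core is met after it.

Choose $\uM=|G_l|-O(T^2)$ so that $M<\uM$ forces $z\le-K\delta$. Then $|C_m|\ge\uM$ for $m\ge m^*$. In the range of \eqref{escape}, a round removes at least $L/r$ edges, so it lowers $z$ by $\Omega(z^2)$. That range is therefore crossed in $O(1/\delta)$ rounds. With Lemma~\ref{lem:end}, this gives
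\begin{equation}\label{last}
s(C_{m^*}\cap H_{m^*-1})\le d(m^*,m^*-1)+O(T).
\end{equation}

By \eqref{al} we can take a deterministic $J=O(T)$ with $a_l-J<m^*$. We now check \eqref{tail}. In counted rounds $y=O(1/T)$, so Lemma~\ref{lem:gw} applies with $\varrho=1+O(1/T)$. It gives $\pi_x=O(1/(x+1))$ for $x\le T$, and hence
\[ \pr(d(a,a')>x\mid\GG_a)=O\Big(\frac{a-a'}{x+1}\Big)\qquad(x\le T). \]
The counted rounds remove $O(T^2)$ edges in all. So only $O(T)$ of them start with more than $T$ light points. Whenever a round starts with at most $T$ light points, there is a conditional probability of at least $(1-\pi_T)^T=\Omega(1)$ that at most $T$ more rounds are counted. Thus, given $d(a,a')>T$, the probability that $d(a,a')>x$ is $O(e^{-\Omega(x/T)})$. This proves \eqref{tail} with $\theta\asymp1/T$.

Now use Lemma~\ref{lem:max} for $\max_md(a_l,m)$, and a union bound for $\max_md(m,m-1)$, both over $a_l-J<m\le a_l$. With probability at least $1-1/U$, both maxima are $O(T)$. By \eqref{sandwich}, \eqref{upper} and \eqref{last}, it is likely that
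\begin{equation}\label{peak}
s(H_m)=O(n^{1/3})\qquad\text{for all }m\le a_{l^*}.
\end{equation}
For $m<m^*-1$ we used monotonicity.

\subsection{Below the hitting time}\label{sec:below}

For $1\le l\le l^*$, run from $(a_l,G_l)$ to the target $m_l'=\lfloor\hm_l-n^{1/3}u_l^{3/2}\rfloor$. Here
\[ n^{-1/3}\delta_l=n^{-2/3}u_l,\qquad|\beta|\asymp n^{-2/3}u_l^{3/2},\qquad\delta_l^2=n^{-2/3}u_l^2 , \]
so Lemma~\ref{lem:sub}(a) applies. By \eqref{al}, $m^*-m_l'\asymp n|\beta|$. By \eqref{upper}, $s(H_{a_l})=O(|\beta|^{-1/2})$. So by \eqref{sandwich} it is likely that $s(H_m)\asymp\Psi_m$ at every $m=m_l'$. The distances $m^*-m_l'$ range geometrically from order $n^{1/3}$ to order $n^{5/6}$.

For larger distances, apply Lemma~\ref{lem:sub}(a) from $(a_0,H_{a_0})$ to the targets $\lceil n/C_0\rceil$ and $\lfloor(1-2^{-j})c_*n\rfloor$, $1\le j\le\frac16\log_2n$. Since $s(H_m)$ is monotone for $m<m^*$, we can interpolate between all these targets. Between $m'_{l^*}$ and $m^*$ we use \eqref{peak}. So it is likely that $s(H_m)\asymp\Psi_m$ for all $n/C_0\le m<m^*$, with constants depending on $U$.

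\subsection{Lower bound above the hitting time}\label{sec:lower}

Let $m'\le m''$ be targets for the same base $(a,G)$. Suppose the clock of the run to $m'$, after $i$ rounds, exceeds the final clock of the run to $m''$. By the definition of the clock, $|(G\cap H_{m'})^{(i)}|>|C_{m''}|$. So $|H_m^{(i)}|>|C_m|$ for every $m$ between the targets, that is,
\begin{equation}\label{compare}
s(H_m)>i\qquad\text{for all }m'\le m\le m''.
\end{equation}

First take the base with $l=l^*-1$, and the targets $m'=m_l'<m^*$ and $m''=a_{l^*}$. The run to $m''$ ends at clock $(1-\eta)\delta_l+O(n^{-1/3})$. The run to $m'$ starts from $z_{-1}=\delta_l+O(n^{-1/3})$, and by \eqref{rec} it has $z_i-z_{i+1}=O(\delta_l^2)$ while $z_i\ge0$. So it is likely that $s(H_m)=\Omega(1/\delta_l)=\Omega(n^{1/3}/U)$ for all $m^*\le m\le a_{l^*}$.

Next take the base with $1\le l\le l^*-2$. For each $j\ge0$ with $\eps_j:=\delta_{l+1}-jn^{-1/3}\ge\delta_{l+3}$, run to the target $t_j=\lceil\hm_le^{g(\eps_j)}\rceil$. We have $t_0=a_{l+1}$, and by \eqref{al} the last target is below $a_{l+2}$. There are $O(u_l)$ runs, so all are typical with probability $1-O(1/u_l)$.

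Consider the run to $t_j$, where $j\ge1$. On $[0,2\delta_l]$ we have $\Phi'\ge e^{-K\delta_l}$ for a constant $K$. Also $\Phi(\eps_j)=\eps_j+O(1/n)$. So \eqref{rec} gives, for a large constant $K'$ and $i\ge-1$,
\[ z_{i+1}-\eps_j\ge e^{-2K\delta_l}(z_i-\eps_j)\qquad\text{whenever }z_i-\eps_j\ge K'n^{-1/3}. \]
Since $z_{-1}-\eps_j=\Omega(\delta_l)$, the clock stays above $\eps_j+K'n^{-1/3}$ for $\Omega(\delta_l^{-1}\log u_l)$ rounds. By Lemma~\ref{lem:super}(a), the run to $t_{j-1}$ ends below this value if $K'$ is large enough. Now \eqref{compare} gives $s(H_m)=\Omega(\delta_l^{-1}\log u_l)=\Omega(\Psi_m)$ for $t_j\le m\le t_{j-1}$.

These intervals cover $[a_{l^*},a_2]$, and $a_2>Cn$ by \eqref{C0}. Together with Sections~\ref{sec:upper}--\ref{sec:below}, this shows that $s(H_m)\asymp\Psi_m$ for all $n/C\le m\le Cn$ with probability $1-O(1/U)-o(1)$, where the constants in $\asymp$ depend on $U$. Taking $U$ large and conditioning on simplicity proves Theorem~\ref{thm:process}.\qed

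\subsection{A given density: proof of Theorem~\ref{thm:main}}

Let $m=cn$, where $1/C\le c\le C$. We claim that a.a.s.\ $m\ne m^*$ and
\begin{equation}\label{sharp}
s(H_m)\sim\begin{cases}
\pi\sqrt{\dfrac2{b\log(m^*/m)}}+\dfrac{\log\log n}{\log\kappa}&\text{if }m<m^*,\\[3mm]
\dfrac{\log(n\eps^3)}{|\log(1-g'(\eps))|}&\text{if }m>m^*,
\end{cases}
\end{equation}
where $\eps>0$ solves $g(\eps)=\log(m/m^*)$. Neither expression changes asymptotically if $\log(m/m^*)$ is multiplied by $1+o(1)$.

If $|m-c_*n|\ge n^{3/4}$, run from $(a_0,H_{a_0})$ to $m$. By Corollary~\ref{cor:forecast}, a.a.s.\ $\beta\sim\log(m/m^*)$. So Lemmas~\ref{lem:sub}(b) and~\ref{lem:super}(b) give \eqref{sharp}.

Otherwise put $\Delta=|m-c_*n|+\sqrt n$. By Section~\ref{sec:clt}, a.a.s.
\[ \Delta/\log n\le|m-m^*|\le\Delta\log n . \]
Choose $l$ with $n^{1/3}u_l^{3/2}\asymp\Delta$, so that $u_l=\Omega(n^{1/9})$. As $U$ is arbitrary, the conclusions of Lemma~\ref{lem:bases} and \eqref{upper} hold a.a.s.\ for this $l$. Then $m$ is a target for $(a_l,G_l)$, and
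\[ \beta\sim\log(m/m^*),\qquad n^{-1/3}\delta_l=o(|\beta|),\qquad|\beta|=o(\delta_l^2),\qquad s(H_{a_l})=o(|\beta|^{-1/2}). \]
Also $|\beta|\ge n^{-1/2-o(1)}$. So Lemma~\ref{lem:sub}(b) or Lemma~\ref{lem:super}(b) applies, and \eqref{sandwich} gives \eqref{sharp}.

Since \eqref{sharp} holds a.a.s., it also holds in the random hypergraph process. In cases (a) and (b), Theorem~\ref{thm:clt} allows us to replace $m/m^*$ by $c/c_*$.

In case (a), $\log(c_*/c)\sim\xi/c_*$ if $\xi\to0$, and the first term is negligible if $\xi=\Omega(1)$. This gives the stated formula. In case (b), $\eps=\log(\mu(c)/\mu_*)\asymp\sqrt\xi$ and $1-g'(\eps)=\rho(\mu(c))$. If $\xi\to0$, then $g'(\eps)\sim\sqrt{2b\xi/c_*}=\sqrt\xi/A$.

In case (c), Theorem~\ref{thm:clt} gives $Z_n:=(m-m^*)/\sqrt n\xrightarrow{d}Z$. The core is non-empty exactly when $Z_n\ge0$. By \eqref{sharp}, a.a.s.
\[ s\sim2\pi A\,n^{1/4}|Z_n|^{-1/2}\quad\text{if }Z_n<0,\qquad s\sim\tfrac14A\,n^{1/4}Z_n^{-1/2}\log n\quad\text{if }Z_n>0 . \]
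Since $\pr(Z=0)=0$, the continuous mapping theorem completes the proof.\qed

\end{document}
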